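\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}

\title{Counting hypergraphs of large girth and related Berge--Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_r(n,\B_\ell,m)$ be the number of $r$-graphs with $n$ vertices, $m$ edges and no Berge cycle of length at most $\ell$. Spiro and Verstra\"ete conjectured that
$f_r(n,\B_\ell,m)\le f_2(n,\B_\ell,m)^{r-1+(r-2)/(\ell-2)}$.
We prove this for all $r$ and $\ell$ up to a factor $e^{O_\ell(m)}$, and exactly when $r\ge r_0(\ell)$. For girth five and $m\ge n^{4/3}\log^3n$ this gives the bound $(Cn^3/m^2)^{(3r-4)m/2}$, and we show that the exponent cannot be lowered. We also construct $r$-graphs of girth five with $n^{3/2-o(1)}$ edges for every $r$, and prove that $\ex_r(n,\textup{Berge-}K_{3,t})=\Theta(n^2)$ for every $r\ge3$ and all large $t$.
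\end{abstract}

\section{Introduction}

Given a graph $F$, a \emph{Berge-$F$} is a hypergraph obtained by enlarging the edges of $F$ to distinct hyperedges. The largest size of an $n$-vertex $r$-graph containing no Berge-$F$ is $\ex_r(n,\textup{Berge-}F)$. Let $\B_\ell$ be the family of Berge cycles of lengths $2,\dots,\ell$, where a cycle of length two is a pair of edges sharing at least two vertices. A $\B_\ell$-free hypergraph is said to have \emph{girth} at least $\ell+1$. We write $f_r(n,\B_\ell)$ for the number of $\B_\ell$-free $r$-graphs on $[n]$, and $f_r(n,\B_\ell,m)$ for the number of those with $m$ edges.

Lazebnik and Verstra\"ete \cite{lv} showed that $\ex_3(n,\B_4)=(1/6+o(1))n^{3/2}$. Palmer, Tait, Timmons and Wagner \cite{pttw} took up the corresponding counting problem. They stated the bound
\begin{equation}\label{pttw bound}
f_r(n,\B_4,m)\le \exp(n^{4/3}\log^3n)\,(n^3/m^2)^m
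\end{equation}
and deduced that $f_r(n,\B_4)=2^{O(n^{3/2})}$. Balogh and Li \cite{bl} proved more generally that $f_r(n,\B_\ell)=2^{O(n^{1+1/\lfloor \ell/2\rfloor})}$. Spiro and Verstra\"ete \cite{sv} pointed out an error in the proof of \eqref{pttw bound} and replaced it by a comparison with graphs. Put
\[
\gamma=\gamma(r,\ell)=r-1+\frac{r-2}{\ell-2}.
\]

\begin{theorem}[Spiro, Verstra\"ete \cite{sv}]\label{sv thm}
For $r,\ell\ge3$ and $n,m\ge1$,
\[
f_r(n,\B_\ell,m)\le f_2(n,\B_\ell,m)^{\lceil\gamma\rceil}.
\]
\end{theorem}

They conjectured \cite[Conjecture 2]{sv} that the ceiling can be removed, the first open case being $r=3$, $\ell=4$. They also observed that the conjectured bound would be tight up to a factor $e^{O(m)}$ when $m=\lfloor n^{1+1/(\ell-1)}\rfloor$. At that point the ceiling costs a factor $n^{\Omega(m)}$ unless $\gamma$ is an integer. Our main result removes this loss.

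\begin{theorem}\label{main}
For every $\ell\ge3$ there is a constant $K=K(\ell)$ such that, for all $r\ge3$ and $n,m\ge1$,
\[
f_r(n,\B_\ell,m)\le\left(\frac{K^{r-2}}{(r-2)!}\right)^{m} f_2(n,\B_\ell,m)^{\gamma}.
\]
In particular, the conjecture of Spiro and Verstra\"ete holds for all $r\ge eK+2$, and it holds up to a factor $e^{Km}$ for every $r$.
\end{theorem}

For girth five we obtain the correct exponent in \eqref{pttw bound}.

\begin{theorem}\label{girth five}
Let $r\ge3$.
\begin{itemize}
\item[\textup{(i)}] There is an absolute constant $C$ such that, for $m\ge n^{4/3}\log^3n$,
\[
f_r(n,\B_4,m)\le (Cn^3/m^2)^{(3r-4)m/2}.
\]
\item[\textup{(ii)}] There are $c,c'>0$, depending on $r$, such that for large $n$ and $m=\lceil cn^{7/5}\rceil$,
\[
f_r(n,\B_4,m)\ge (c'n^3/m^2)^{(3r-4)m/2}.
\]
\end{itemize}
\end{theorem}

For even $r$, part (i) already follows from Theorem \ref{sv thm}. For odd $r$, that theorem gives $3r-3$ in place of $3r-4$. Part (ii) shows that $3r-4$ is best possible for every $r\ge 3$.

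Let $G^{(r)}_{n,p}$ be the binomial random $r$-graph, and let $\ex_r(G^{(r)}_{n,p},\B_4)$ be the largest size of a $\B_4$-free subgraph of it. This quantity was studied in both \cite{pttw} and \cite{sv}.

\begin{theorem}\label{random}
Let $r\ge3$ and $p=p(n)\in(0,1]$. With probability tending to $1$,
\[
\ex_r(G^{(r)}_{n,p},\B_4)=O\big(p^{1/(3r-4)}n^{3/2}+n^{4/3}\log^3n\big).
\]
If $p=n^{-(3r-4)/10}$, then $\ex_r(G^{(r)}_{n,p},\B_4)=\Theta(n^{7/5})$ with probability tending to $1$.
\end{theorem}

For example, when $r=3$ and $p=n^{-1/2}$, the bounds of \cite{sv} are $n^{11/8-o(1)}$ and $n^{17/12+o(1)}$.

We next ask whether the power $n^{3/2}$ in $f_r(n,\B_4)=2^{O(n^{3/2})}$ is correct. It was asserted in \cite{tv} that a method of Ruzsa \cite{ruzsa} gives $\ex_r(n,\B_4)=n^{3/2-o(1)}$ for all $r$, and several papers have used this. Haymaker, Tait and Timmons \cite{htt} explained why the intended argument fails. They proved the assertion for $r\in\{4,5,6\}$, and the bound $\Omega(n^{10/7})$ in general. We prove it for every $r$.

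\begin{theorem}\label{dense}
For every $r\ge3$ there is a constant $C_r$ such that, for large $n$,
\[
\ex_r(n,\B_4)\ge n^{3/2}e^{-C_r\sqrt{\log n}}.
\]
\end{theorem}

As in \cite{as}, let $\ex(n,K_r,F)$ be the largest number of $r$-cliques in an $F$-free graph on $n$ vertices. This is zero for $F=K_{2,t}$ with $t\le r-2$, and Zhang and Ge \cite{zg} showed that it is $\Theta(n^{3/2})$ for $t\ge2r-3$. Theorem \ref{dense} gives the exponent for all the remaining $t$.

\begin{corollary}\label{cor}
For fixed $r\ge3$ and $t\ge r-1$, both $\log f_r(n,\B_4)$ and $\ex(n,K_r,K_{2,t})$ are $n^{3/2-o(1)}$.
\end{corollary}

Finally, it is shown in \cite{pttw} that $\ex_r(n,\textup{Berge-}K_{s,t})=O(n^{r-r(r-1)/(2s)})$ for $3\le r\le s\le t$. For large $t$, Ma, Yuan and Zhang \cite{myz} proved that $\ex(n,K_r,K_{s,t})=\Omega(n^{r-r(r-1)/(2s)})$. When $s=3$ this lower bound is quadratic only for $r\in\{3,4\}$. We determine the order of magnitude in every uniformity.

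\begin{theorem}\label{k3t}
For every $r\ge3$ there is a $t_0$ such that, for every fixed $t\ge t_0$, both $\ex(n,K_r,K_{3,t})$ and $\ex_r(n,\textup{Berge-}K_{3,t})$ are $\Theta(n^2)$.
\end{theorem}

Three questions remain open. For each $\ell$ there are finitely many $r$ for which we do not remove the factor $e^{Km}$ in Theorem \ref{main}. We prove that Theorem \ref{girth five}(i) is tight only for $m$ of order $n^{7/5}$. We also do not know whether $\ex_r(n,\B_4)=\Theta(n^{3/2})$ for $r\ge4$.

Section \ref{prelim} collects the tools we use. The upper bounds are proved in Section \ref{upper}, the constructions of girth five are in Section \ref{lower}, and Section \ref{k3t section} contains the proof of Theorem \ref{k3t}.

\section{Notation and preliminaries}\label{prelim}

Logarithms are natural. A \emph{side} of a triple is one of its $2$-element subsets. We write $\Ent$ for Shannon entropy and use its standard properties. One of them is Han's inequality: $\Ent(Y_1,\dots,Y_m\mid Z)/m$ is at most the average of $\Ent((Y_i)_{i\in S}\mid Z)/M$ over the $M$-subsets $S$ of $[m]$. Another follows from the nonnegativity of relative entropy: if each $Y_i$ has law $\pi$ and $(Y_1,\dots,Y_k)$ always lies in a set $\mathcal E$, then
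\begin{equation}\label{kl}
k\,\Ent(\pi)-\Ent(Y_1,\dots,Y_k)\ge-\log\pi^{\otimes k}(\mathcal E).
\end{equation}

The following form of Janson's inequality is obtained from the unweighted one by repeating sets, rescaling and passing to a limit.

\begin{lemma}[Janson \cite{janson}]\label{janson}
Let $R$ be a random subset of a finite set, with the elements included independently. Let $A_1,\dots,A_N$ be nonempty subsets, not necessarily distinct, and let $I_i$ be the indicator of $A_i\subseteq R$. For $c_i\ge0$ put $X=\sum c_iI_i$ and $\Delta=\sum c_ic_k\E[I_iI_k]$, the second sum being over all ordered pairs $(i,k)$ with $A_i\cap A_k\ne\emptyset$. If $\E X>0$, then $\Pr[X=0]\le\exp(-(\E X)^2/(2\Delta))$.
\end{lemma}

\begin{lemma}[Blakley, Roy \cite{br}]\label{br}
If $A$ is a symmetric matrix and $\xi$ is a unit vector, both with nonnegative entries, then $\xi^TA^d\xi\ge(\xi^TA\xi)^d$ for every integer $d\ge1$.
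\end{lemma}

\begin{theorem}[F\"uredi \cite{furedi}]\label{furedi}
There is a constant $C_0$ such that $f_2(n,\B_4,m)\le(C_0n^3/m^2)^m$ whenever $m\ge n^{4/3}\log^3n$.
\end{theorem}

\begin{lemma}[Bukh, Conlon {\cite[Lemma 2.7]{bc}}]\label{bc}
For every $D$ there is a $t_0$ such that the following holds for large $q$. The common zeros over $\F_q$ of at most $D$ polynomials of degree at most $D$ in at most $D$ variables number either less than $t_0$ or at least $q/2$.
\end{lemma}

Both constructions in Section \ref{lower} use the next observation.

\begin{lemma}\label{quadratic}
Let $q$ be odd and let $c_1,\dots,c_4\in\F_q$ be nonzero. Suppose that $y_1,\dots,y_4$ lie in an extension of $\F_q$, that $y_1\ne y_2$, and that $\sum c_i=\sum c_iy_i=\sum c_iy_i^2=0$. Then $(y_3-y_2)/(y_1-y_2)$ is a root of the nonzero polynomial $c_4(c_1+c_3X^2)+(c_1+c_3X)^2$.
\end{lemma}
\begin{proof}
The equations are invariant under invertible affine maps of the $y_i$, so we may take $y_1=1$ and $y_2=0$. Now eliminate $y_4$. The coefficient of $X$ is $2c_1c_3\neq0$.
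\end{proof}

\section{General upper bounds}\label{upper}

Fix $\ell\ge3$ and put $d=\ell-2$ and $\kappa=1/d$. In this section $c$ and $C$ are positive constants that depend only on $\ell$ and may change from line to line.

As in \cite{sv}, we choose a pair in each hyperedge and attach the other vertices to it. Suppose that a graph of large girth costs $\alpha$ units of entropy per edge. We show that each further vertex costs at most $(1+\kappa)\alpha+C$. If it cost more, then independent samples of likely pairs would contain many $\ell$-cycles. The actual pairs contain none, so they would be strongly correlated, and their conditional entropy would have to fall quickly. The use of conditioning to control correlations is familiar from, for example, \cite{rt}.

\subsection{Cycles in independent samples}

Let $\mu$ be a probability distribution on the triples of a finite set. Its \emph{side distribution} is $\pi(\sigma)=\frac13\sum_{T\supset\sigma}\mu(T)$. For a real number $j>0$, call a triple $T$ \emph{$j$-light} if
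\[
j\mu(T)\le p_1p_2p_3^{\kappa},
\]
where $p_1\le p_2\le p_3$ are the values of $j\pi$ on the sides of $T$.

\begin{lemma}\label{sample}
Suppose that $j\pi(\sigma)\le\lambda\le1$ for every pair $\sigma$, and let $\delta$ be the $\mu$-measure of the $j$-light triples. Then $\delta\le j$. Moreover, the probability that $\lceil j\rceil$ independent samples from $\pi$ contain no $C_\ell$ is at most $2\exp(-cj(\delta^d-d^2\lambda))$.
\end{lemma}
\begin{proof}
A light triple $T$ has two sides with $\mu(T)\le j\pi(\sigma)\pi(\sigma')$, and these sides determine $T$. Summing gives $\delta\le j$. For the second assertion we may assume that $\delta^d>d^2\lambda$.

Put $p=j\pi$. Let $Q_v(x,y)=j\mu(vxy)/(3p(vx))$ if $vxy$ is a light triple of positive measure, and let $Q_v(x,y)=0$ otherwise. Then
\begin{equation}\label{kernel}
\sum_yQ_v(x,y)\le1,\quad p(vx)Q_v(x,y)=p(vy)Q_v(y,x),\quad \sum_vp(vx)Q_v(x,y)\le p(xy).
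\end{equation}
Since $p\le1$, lightness also gives
\begin{equation}\label{light}
p(vx)Q_v(x,y)\le p(vx)^{\beta_1}p(xy)^{\beta_2}p(vy)^{\beta_3}
\end{equation}
whenever $\beta_1,\beta_2,\beta_3\in[0,1]$ have sum at most $2+\kappa$. In particular, $Q_v(x,y)$ is at most $\min\{p(xy),p(vy)\}\le\lambda$.

A \emph{fan} is a sequence $F=(v,x_0,\dots,x_d)$ whose weight
\[
W(F)=p(vx_0)\prod_{i=1}^dQ_v(x_{i-1},x_i)
\]
is positive. Its \emph{boundary} consists of $b_0=(v,x_0)$, the pairs $b_i=(x_{i-1},x_i)$ for $1\le i\le d$, and $b_{d+1}=(x_d,v)$. The fan is \emph{proper} if the $x_i$ are distinct, in which case its boundary is an $\ell$-cycle.

Apply Lemma \ref{br} with rows and columns indexed by the ordered pairs $(v,x)$ with $p(vx)>0$. Take $\xi_{(v,x)}=\sqrt{p(vx)/(2j)}$ and $A_{(v,x),(v,y)}=\sqrt{p(vx)/p(vy)}\,Q_v(x,y)$, all other entries being zero. As $\xi^TA\xi=\delta$, the total weight of the fans is $2j\,\xi^TA^d\xi\ge2j\delta^d$. For given $h<i$, the fans with $x_h=x_i$ have total weight at most $2j\lambda$. Hence the proper fans have total weight at least $2j(\delta^d-d^2\lambda)$.

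We claim that if $I\subseteq\{0,\dots,d+1\}$ is nonempty and the ordered pairs $b_i$, $i\in I$, are prescribed, then the fans with these pairs have total weight at most $\prod_{i\in I}p(b_i)$. Think of choosing $x_1,\dots,x_d$ in turn. A step $i\notin I$ contributes a factor of at most $1$ after summation. A step $i\in I$ has only one outcome and contributes at most $p(b_i)$. We call these the basic estimates, and consider four cases.

If $0\in I$ and $d+1\notin I$, the basic estimates prove the claim. The case $0\notin I$, $d+1\in I$ is the same, since reversing $x_0,\dots,x_d$ preserves $W$.

If $0,d+1\notin I$, let $i=\min I$. Apply the basic estimates to the steps after $i$. By \eqref{kernel}, summing the remaining factors over $x_0,\dots,x_{i-2}$ gives at most $p(vx_{i-1})Q_v(x_{i-1},x_i)$, and summing this over $v$ gives at most $p(b_i)$.

Suppose that $0,d+1\in I$ and that some index is missing from $I$. Let $i$ be the largest one, so that $v,x_i,\dots,x_d$ are prescribed. We have $Q_v(x_{i-1},x_i)\le p(vx_i)$, and \eqref{light} gives $p(vx_{h-1})Q_v(x_{h-1},x_h)\le p(b_h)p(vx_h)$ for $i<h\le d$. Thus steps $i,\dots,d$ together contribute at most $p(b_{i+1})\cdots p(b_{d+1})$, whatever $x_{i-1}$ is. The basic estimates deal with the earlier steps.

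Finally, if $I$ contains every index, multiply together the inequalities
\[
p(vx_{i-1})^{(i-1)/d}\,Q_v(x_{i-1},x_i)\le p(b_i)\,p(vx_i)^{i/d}\qquad(1\le i\le d),
\]
each of which is an instance of \eqref{light}. This proves the claim.

Now take a Poisson number of samples from $\pi$, with mean $j/2$. Each pair $\sigma$ appears independently with probability $\rho(\sigma)=1-e^{-p(\sigma)/2}\ge p(\sigma)/4$. For a set $S$ of pairs write $\rho(S)=\prod_{\sigma\in S}\rho(\sigma)$. Let $A_F$ be the set of unordered boundary pairs of a proper fan $F$. By the claim, for nonempty $S$,
\[
\sum_{F:\,A_F\supseteq S}W(F)\le(2\ell)^{|S|}\prod_{\sigma\in S}p(\sigma)\le(8\ell)^{|S|}\rho(S).
\]
Apply Lemma \ref{janson} to the sets $A_F$ with $c_F=W(F)/\rho(A_F)$. Then $\E X\ge2j(\delta^d-d^2\lambda)$ and
\[
\Delta=\sum_{A_F\cap A_{F'}\ne\emptyset}\frac{W(F)W(F')}{\rho(A_F\cap A_{F'})}\le(1+8\ell)^\ell\,\E X.
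\]
So the Poisson sample has no $C_\ell$ with probability at most $\exp(-cj(\delta^d-d^2\lambda))$. By Markov's inequality it has size at most $j$ with probability at least $1/2$. The lemma follows by monotonicity.
\end{proof}

\subsection{The entropy of a triple system}

\begin{lemma}\label{triples}
Let $T_1,\dots,T_M$ be distinct random triples that always form a $\B_\ell$-free $3$-graph and are exchangeable given a random variable $Z$. Suppose that the real number $a$ has the following properties.
\begin{itemize}
\item[\textup{(a)}] Each $T_i$ has a random side $g_i$ with $\Ent(g_i\mid Z)\le a$.
\item[\textup{(b)}] For every choice of random sides $g_i'\subset T_i$ we have $\Ent(g_1',\dots,g_M'\mid Z)\le Ma$.
\end{itemize}
Then $\Ent(T_1,\dots,T_M\mid Z)\le M\big((2+\kappa)a-(1+\kappa)\log M+C\big)$.
\end{lemma}
\begin{proof}
Throughout, $i$ ranges over $0,\dots,M-1$. Put $Z_i=(Z,T_1,\dots,T_i)$. Let $\mu_i$ be the law of $T_{i+1}$ given $Z_i$, and let $\pi_i$ be its side distribution. Let $L_{i,1}\ge L_{i,2}\ge L_{i,3}$ be the values of $\log(1/\pi_i)$ on the sides of $T_{i+1}$. Choose a side $\sigma_t$ of each $T_t$ uniformly and independently, and set
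\[
u_i=\Ent(\sigma_{i+1}\mid Z_i)=\tfrac13\E(L_{i,1}+L_{i,2}+L_{i,3}).
\]
By exchangeability, $u_i$ is nonincreasing in $i$.

Given $Z_i$, the law of any random side $g$ of $T_{i+1}$ is at most $3\pi_i$ pointwise. Therefore $\E\log(1/\pi_i(g))\le\Ent(g\mid Z_i)+\log3$. Put $z=a+\log3$. Taking $g=g_{i+1}$ and using (a), we get $\E L_{i,3}\le z$ for every $i$. Next let $g_{i+1}'$ be a side attaining $L_{i,1}$, chosen as a function of $Z_{i+1}$. By the chain rule and (b),
\begin{equation}\label{top}
\sum_i\E L_{i,1}\le\sum_i\Ent(g_{i+1}'\mid Z,g_1',\dots,g_i')+M\log3\le Mz.
\end{equation}
Define $\Gamma=z-\frac1M\sum_i\E L_{i,3}\ge0$. Since $|u_i-z|\le(\E L_{i,1}-\E L_{i,3})+(z-\E L_{i,3})$, we have
\begin{equation}\label{variation}
\sum_i|u_i-z|\le2M\Gamma.
\end{equation}

Let $J_i=\min\{i+1,M-i\}$ and
\[
Y_i=\log\frac1{\mu_i(T_{i+1})}-L_{i,1}-L_{i,2}-\kappa L_{i,3}+(1+\kappa)\log J_i.
\]
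We will show that
\begin{equation}\label{excess}
\frac1M\sum_i\E Y_i\le C\log(2+\Gamma).
\end{equation}
For an integer $h\ge1$ put $\lambda=2^{-h}$, $j=\lambda J_i$ and $k=\lceil j\rceil\le M-i$. Let $\delta_{i,h}$ be the probability that $T_{i+1}$ is $j$-light for $\mu_i$. This event is the same as $Y_i\ge(1+\kappa)h\log2$, so
\begin{equation}\label{tail}
\E Y_i\le2+2\sum_{h\ge1}\delta_{i,h}.
\end{equation}

Given $Z_i$, the pairs $\sigma_{i+1},\dots,\sigma_M$ are distinct and each has law $\pi_i$. Hence $\pi_i\le1/(M-i)$ and $j\pi_i\le\lambda$. These pairs contain no $C_\ell$, because they come from different triples. We apply \eqref{kl} and Lemma \ref{sample} for each value of $Z_i$ and average, using Jensen's inequality. This gives
\[
ku_i-\Ent(\sigma_{i+1},\dots,\sigma_{i+k}\mid Z_i)\ge cj(\delta_{i,h}^d-d^2\lambda)-\log2.
\]
The entropy on the left is at least $u_i+\dots+u_{i+k-1}$. So the left side is at most $kD_{i,h}$, where $D_{i,h}=u_i-u_{i+k-1}$. If $j\ge1$, then $k\le 2j$ and $\delta_{i,h}^d\le C(D_{i,h}+\lambda+1/j)$. If $j<1$, we use $\delta_{i,h}\le j$ instead. In both cases,
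\begin{equation}\label{delta}
\delta_{i,h}\le C\big(\min\{1,D_{i,h}\}^\kappa+\lambda^\kappa+\min\{j,1/j\}^\kappa\big).
\end{equation}
For fixed $i$, the last two terms have bounded sum over $h$.

Now fix $h$, and write each $D_{i,h}$ as a sum of the nonnegative differences $u_{t-1}-u_t$. Such a difference occurs in $D_{i,h}$ exactly when $1\le t-i<\lambda J_i$. In that case $J_i\le t$ and $J_i\le(M-t)+(t-i)$, so $t-i\le2\lambda\min\{t,M-t\}$. By \eqref{variation},
\[
\sum_iD_{i,h}\le2\lambda\sum_{t=1}^{M-1}\min\{t,M-t\}(u_{t-1}-u_t)
=2\lambda\sum_{i<(M-1)/2}(u_i-u_{M-1-i})\le4\lambda M\Gamma.
\]
By concavity, the average over $i$ of $\min\{1,D_{i,h}\}^\kappa$ is at most $\min\{1,2^{2-h}\Gamma\}^\kappa$. The sum of this over $h$ is at most $C\log(2+\Gamma)$. Together with \eqref{tail} and \eqref{delta}, this proves \eqref{excess}.

Finally, $J_i\ge(i+1)(M-i)/M$ gives $\sum_i\log J_i\ge M\log M-2M$. By the chain rule, \eqref{top} and \eqref{excess},
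\begin{align*}
\frac1M\Ent(T_1,\dots,T_M\mid Z)&=\frac1M\sum_i\E\log\frac1{\mu_i(T_{i+1})}\\
&\le2z+\kappa(z-\Gamma)-(1+\kappa)(\log M-2)+C\log(2+\Gamma).
\end{align*}
The lemma follows because $C\log(2+\Gamma)-\kappa\Gamma$ is bounded above for $\Gamma\ge0$.
\end{proof}

\subsection{Choosing the pairs and the proof of Theorem \ref{main}}

The choice of $k$ below is an entropy analogue of passing to a spread link, as in \cite{alwz}.

\begin{proof}[Proof of Theorem \ref{main}]
Write $N_r=f_r(n,\B_\ell,m)$ and $N_2=f_2(n,\B_\ell,m)$, and assume that $N_r>0$. Let $\mathbf e=(e_1,\dots,e_m)$ list, in uniformly random order, the edges of a uniformly random $\B_\ell$-free $r$-graph on $[n]$ with $m$ edges. Among all joint distributions of $\mathbf e$ and a sequence of pairs $\mathbf g=(g_1,\dots,g_m)$ with $g_i\subset e_i$, take one that maximizes $\Ent(\mathbf g)$. A maximizer exists by compactness. Entropy is concave, so after averaging over permutations of $[m]$ we may assume that the $(e_i,g_i)$ are exchangeable. The $g_i$ are distinct and form a $\B_\ell$-free graph. Thus $\Ent(\mathbf g)\le\log(N_2\,m!)$.

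Order each set $e_i\setminus g_i$ uniformly and independently as $v_{i,1},\dots,v_{i,r-2}$. Put $T_i=g_i\cup\{v_{i,1}\}$ and $\mathbf T=(T_1,\dots,T_m)$. The sequence $\mathbf g$ and the array $(v_{i,t})$ determine $\mathbf e$, and every column of the array has the same law given $\mathbf g$. Hence
\[
\log(N_r\,m!)+m\log(r-2)!\le\Ent\big(\mathbf g,(v_{i,t})\big)\le\log(N_2\,m!)+(r-2)\Ent(\mathbf T\mid\mathbf g).
\]
Since $\gamma=1+(r-2)(1+\kappa)$, it suffices to prove that
\begin{equation}\label{goal}
\Ent(\mathbf T\mid\mathbf g)\le(1+\kappa)\log N_2+Cm.
\end{equation}

For $0\le h<m$ let $\alpha_h=\Ent(g_{h+1}\mid g_1,\dots,g_h)-\log(m-h)$. These numbers have sum $\Ent(\mathbf g)-\log m!\le\log N_2$. Let $\alpha=\alpha_k$ be the smallest of them, so that $m\alpha\le\log N_2$. Put $M=m-k$, $Z=(g_1,\dots,g_k)$ and $a=\alpha+\log M$. We use the subscript $>k$ for the last $M$ terms of a sequence. By the choice of $k$,
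\begin{equation}\label{spread}
\Ent(\mathbf g_{>k}\mid Z)\ge M\alpha+\log M!\ge M(a-1).
\end{equation}

The triples $\mathbf T_{>k}$ form a $\B_\ell$-free $3$-graph and are exchangeable given $Z$. For $i>k$ we have $\Ent(g_i\mid Z)=a$, which is condition (a) of Lemma \ref{triples}. If $\mathbf g'_{>k}$ is another choice of sides, then $(Z,\mathbf g'_{>k})$ is a competitor to $\mathbf g$. So $\Ent(\mathbf g'_{>k}\mid Z)\le\Ent(\mathbf g_{>k}\mid Z)\le Ma$, which is condition (b). Lemma \ref{triples} and \eqref{spread} now give
\[
\Ent(\mathbf T_{>k}\mid\mathbf g)\le\Ent(\mathbf T_{>k}\mid Z)+M\log3-\Ent(\mathbf g_{>k}\mid Z)\le M\big((1+\kappa)\alpha+C\big).
\]
By exchangeability, any $M$ of the triples have the same entropy given $\mathbf g$. Han's inequality yields $\Ent(\mathbf T\mid\mathbf g)\le m((1+\kappa)\alpha+C)$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{girth five} and \ref{random}]
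Here $\ell=4$ and $\gamma=(3r-4)/2$. Theorems \ref{main} and \ref{furedi} give Theorem \ref{girth five}(i) with $C=e^KC_0$. Now let
$m=\lceil\sqrt{2C}\,p^{1/(2\gamma)}n^{3/2}+n^{4/3}\log^3n\rceil$.
The expected number of $\B_4$-free subgraphs of $G^{(r)}_{n,p}$ with $m$ edges is at most $p^m(Cn^3/m^2)^{\gamma m}\le2^{-\gamma m}$, which tends to $0$.
\end{proof}

\section{Lower bounds for girth five}\label{lower}

From now on $q$ is a large prime, and constants may depend on $r$.

\subsection{Sharpness and the proof of Theorems \ref{girth five} and \ref{random}}

We use a code of distance five with the parameters found by Dumer \cite{dumer}, and include a short verification. Such codes were applied to $\ex_r(n,\B_4)$ in \cite{htt}, and indexing the parts by a Sidon set goes back to \cite{lv}. Blow-ups were used to count graphs without even cycles in \cite{ms}.

Let $N:\F_{q^3}\to\F_q$ be the norm. For $x\in\F_{q^3}$, regard $u(x)=(1,x,x^2,N(x))$ as a vector in $\F_q^8$.

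\begin{lemma}\label{code}
Any four of the vectors $u(x)$ are linearly independent over $\F_q$.
\end{lemma}
\begin{proof}
Suppose that $\sum_{i=1}^4c_iu(x_i)=0$ is a nontrivial relation with distinct $x_i$. By the Vandermonde determinant, no $c_i$ is zero. By Lemma \ref{quadratic}, $(x_3-x_2)/(x_1-x_2)$ has degree at most two over $\F_q$. It lies in $\F_{q^3}$, and hence in $\F_q$. The same holds with $x_4$ in place of $x_3$. So $x_i=x_2+\tau_iy$, where $y=x_1-x_2$ and the $\tau_i\in\F_q$ are distinct. For $\tau\in\F_q$, the norm $N(x_2+\tau y)$ is a cubic polynomial in $\tau$ with leading coefficient $N(y)\ne0$. It follows that $\sum c_i\tau_i^k=0$ for $k=0,1,2,3$, which is impossible.
\end{proof}

Let $w=\lfloor q/2^{r+4}\rfloor$, and for $i\in[r]$ let $I_i=\{3\cdot2^iw+1,\dots,3\cdot2^iw+w\}\subset\F_q$. These intervals are disjoint, and $I_a+I_c$ meets $I_b+I_d$ only if $\{a,c\}=\{b,d\}$. A point of $\F_q^8$ is of \emph{class $i$} if its first coordinate lies in $I_i$. By a \emph{line} we mean a set $z+\F_qu(x)$. There are $q^{10}$ lines, and each has $w$ points of each class. Let $G$ be the graph in which two points of different classes are adjacent if they lie on a common line.

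\begin{lemma}\label{lines}
Every cycle of length three or four in $G$ is contained in a line.
\end{lemma}
\begin{proof}
By Lemma \ref{code}, the steps of the cycle in any one direction sum to zero. If more than one direction is used, the cycle must therefore be a parallelogram $z_1z_2z_3z_4$ with $z_1+z_3=z_2+z_4$. Then $z_1$ has the same class as $z_2$ or $z_4$, contrary to the definition of $G$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{girth five} and \ref{random}]
Choose $q$ with $q^{10}\le n\le(2q)^{10}$. Replace each point of each class by $q^2$ vertices lying \emph{over} it. This uses at most $n$ vertices. A \emph{candidate} is an $r$-set that has one vertex of each class and lies over a line. There are $(wq^2)^r=\Theta(q^{3r})$ candidates over each line. A \emph{conflict} is one of the following configurations of candidates over a single line:
\begin{itemize}
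\item[(1)] two candidates that share their vertex of one class, and whose vertices of some other class lie over the same point;
\item[(2)] a Berge cycle of length $h\in\{3,4\}$.
\end{itemize}
Over each line there are $O(q^{3r}\cdot q^2\cdot q^{3(r-2)})=O(q^{6r-4})$ conflicts of type (1), and $O(q^{3h(r-1)})$ of type (2) and length $h$.

A family of candidates with no conflict is $\B_4$-free. Indeed, two points lie on at most one line, so a Berge $2$-cycle is a conflict of type (1). Consider a Berge cycle of length three or four. Consecutive vertices on it lie over adjacent points of $G$. If two opposite vertices of a $4$-cycle lie over the same point, then two consecutive edges form a conflict of type (1). Otherwise the cycle projects to a cycle of $G$. By Lemma \ref{lines} all its edges lie over one line, and they form a conflict of type (2).

Select each candidate independently with probability $p_0=\varepsilon q^{4-3r}$, where $\varepsilon>0$ is a small constant. Over a given line, the expected number of selected candidates is $\Theta(\varepsilon q^4)$ and the expected number of selected conflicts is $O(\varepsilon^2q^4)$. Delete a candidate from each selected conflict. By the inequalities of Chebyshev and Markov, with probability at least $1/2$ there remain $\Omega(\varepsilon q^4)$ candidates over the line. These events are independent for different lines. So with probability tending to $1$, we obtain a $\B_4$-free $r$-graph with $\Omega(q^{14})$ edges, that is, with at least $cn^{7/5}$ edges for some $c>0$.

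Let $p=n^{-(3r-4)/10}$. We may take $\varepsilon\le2^{4-3r}$, so that $p_0\le p$, and Theorem \ref{random} follows. For $m=\lceil cn^{7/5}\rceil$ and large $n$, the union bound now gives $p^mf_r(n,\B_4,m)\ge1/2$. As $n^3/m^2=\Theta(n^{1/5})$, this proves Theorem \ref{girth five}(ii).
\end{proof}

\subsection{Dense hypergraphs and the proof of Theorem \ref{dense}}

Following \cite{ruzsa,htt}, we combine a parabola with a set containing no three-term progression. In those papers the restriction is placed on the parameter of the parabola. We restrict that parameter jointly with one coordinate of the translation. This lets us turn each $4$-cycle into a three-term progression, whatever its coefficients are.

\begin{proof}[Proof of Theorem \ref{dense}]
Choose $q$ with $n/4\le rq^2\le n$. Given $S\subseteq\F_q^2$, define an $r$-partite $r$-graph whose parts are copies of $\F_q^2$. For each $(x,y)\in S$ and $z\in\F_q$, it has an edge whose vertex in part $i\in[r]$ is
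\[
(x+iy,\ z+iy^2).
\]
There are $q|S|$ edges.

Consider a Berge cycle of length $k\le4$ with edges $(x_h,y_h,z_h)$, $h\in\mathbb Z_k$, in which edges $h$ and $h+1$ are joined in part $i_h$. Its edges are distinct, so $y_h\ne y_{h+1}$. Its vertices are distinct, so $c_h:=i_h-i_{h-1}\ne0$. Adding up the equalities between the shared vertices gives
\[
\sum c_h=\sum c_hy_h=\sum c_hy_h^2=0.
\]
If $k\le3$, the $y_h$ are distinct and this is impossible. So $k=4$. By Lemma \ref{quadratic}, the nonzero ratio $\rho=(y_3-y_2)/(y_1-y_2)$ takes at most two values for each choice of $(i_1,\dots,i_4)$. Writing $P_h=(x_h,y_h)$ and $t=y_1-y_2\ne0$, we have
\[
P_1=P_2+t(-i_1,1),\qquad P_3=P_2+t\rho(-i_2,1).
\]
The vectors $(-i_1,1)$ and $\rho(-i_2,1)$ are linearly independent, so some linear form $\phi$ on $\F_q^2$ takes the values $1$ and $-1$ on them. Thus there is a set $\Phi$ of at most $2r^4$ linear forms, independent of $S$, with the following property. For every Berge $4$-cycle, some $\phi\in\Phi$ maps $P_1,P_2,P_3$ to a nonconstant arithmetic progression.

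By Behrend's theorem \cite{behrend}, there is a set $B\subset\F_q$ of size $qe^{-O(\sqrt{\log q})}$ with no such progression. Choose $\beta_\phi\in\F_q$ uniformly and independently, and let
\[
S=\{P\in\F_q^2:\phi(P)+\beta_\phi\in B\text{ for all }\phi\in\Phi\}.
\]
The resulting $r$-graph is always $\B_4$-free. Its expected number of edges is at least $q^3(|B|/q)^{2r^4}=n^{3/2}e^{-O(\sqrt{\log n})}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from $f_r(n,\B_4)\ge2^{\ex_r(n,\B_4)}$ and the upper bound in \cite{bl}. For the second, replace each edge of a $\B_4$-free $r$-graph by a clique. Every $4$-cycle of the resulting graph lies in a single hyperedge, since otherwise it would give a Berge cycle of length at most four. Two hyperedges share at most one vertex, so a copy of $K_{2,t}$ would also lie in a single hyperedge. This is impossible for $t\ge r-1$. Hence $\ex(n,K_r,K_{2,t})\ge\ex_r(n,\B_4)$. Conversely, a $K_{2,t}$-free graph has $O(n^{3/2})$ edges, each in at most $\binom{t-1}{r-2}$ copies of $K_r$.
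\end{proof}

\section{Forbidding Berge-$K_{3,t}$ and the proof of Theorem \ref{k3t}}\label{k3t section}

We use Bukh's random algebraic method \cite{bukh} to choose the vertex set inside a fixed geometry. The closest earlier construction is that of Janzer, Longbrake and Yepremyan \cite{jly}, who used points and hyperplanes in this way to obtain bipartite $K_{3,t}$-free graphs with many copies of $K_{a,b}$. To obtain cliques, we use a quadratic form.

\begin{proof}[Proof of Theorem \ref{k3t}]
Gerbner and Palmer \cite{gp} proved that
\[
\ex(n,K_r,F)\le\ex_r(n,\textup{Berge-}F)\le\ex(n,K_r,F)+\ex(n,F),
\]
so it is enough to consider cliques. A $K_{3,t}$-free graph has $O(n^2)$ triangles \cite{as}, each in at most $\binom{t-1}{r-3}$ copies of $K_r$. This gives the upper bound.

For the lower bound, choose $q$ with $n/8\le q^3\le n$. Put $D=3r+18$, and take $t_0$ from Lemma \ref{bc}. Let $Q(x,y)=x\cdot y$ on $\F_q^3\times\F_q^3$, and join distinct points $u,v\in\F_q^6$ when $Q(u-v)=0$. Let $P:\F_q^3\to\F_q^3$ have as coordinates three independent uniformly random polynomials of degree at most $D$, and put $X=\{(x,P(x)):x\in\F_q^3\}$. By interpolation, the values of $P$ at any $D$ distinct points are independent and uniform.

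Suppose that $u_1,u_2,u_3\in\F_q^6$ are not collinear, and let $U$ be the set of $v$ with $Q(v-u_i)=0$ for all $i$. Subtracting these equations places $U$ in an affine subspace of dimension four. The form $Q$ is nondegenerate, so it does not vanish on any linear subspace of dimension four. Hence $|U|\le2q^3$. It follows that $\E\binom{|X\cap U|}{D}\le2^D$, and so $\Pr[|X\cap U|\ge q/2]=O(q^{-D})$. Call $X$ \emph{good} if $|X\cap U|<t_0$ for every noncollinear triple. By Lemma \ref{bc} and a union bound over at most $q^{18}$ triples, $X$ is good with probability $1-O(q^{-3r})$.

Three points on an affine line with direction $v$ have no common neighbor if $Q(v)\ne0$, because a quadratic polynomial has at most two roots. If $Q(v)=0$, call the three points a \emph{bad triple}. Form $X'$ by keeping each point of $X$ independently with probability $\varepsilon=1/(4r)$. Form $X''$ by deleting from $X'$ all points in bad triples of $X'$. If $X$ is good, the graph induced on $X''$ is $K_{3,t_0}$-free.

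Let $\mathcal R$ be the family of sets $\{(x_i,Ax_i+b):i\in[r]\}$, where $A$ is a skew-symmetric $3\times3$ matrix, $b\in\F_q^3$, and the $x_i$ are distinct with no three collinear. Each of these sets is a clique. A nonzero skew-symmetric matrix has rank at least two, so the set determines $A$ and $b$. Thus $|\mathcal R|=\Omega(q^{3r+6})$.

A given $R\in\mathcal R$ lies in $X'$ with probability $(\varepsilon q^{-3})^r$. It contains no bad triple. At most $2rq^6$ bad triples meet it in one point, and at most $r^2q$ meet it in two. So, given $R\subseteq X'$, the probability that $R\not\subseteq X''$ is at most $2r\varepsilon^2+r^2q^{-2}\le1/2$. The expected number of $r$-cliques in $X''$ is therefore $\Omega(q^6)$. There are never more than $q^{3r}$ such cliques, so the outcomes in which $X$ is not good contribute only $O(1)$. Some good outcome thus gives a $K_{3,t_0}$-free graph with at most $n$ vertices and $\Omega(n^2)$ copies of $K_r$.
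\end{proof}

\end{document}
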